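\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\eps}{\varepsilon}

\title[Decay with an arbitrary bounded scattering rate]{Decay for the
linear Boltzmann equation with an arbitrary bounded scattering rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the mass-conserving linear Boltzmann equation in $\R^d$ with a
scattering rate $\sigma(t,x)$ which is only measurable and bounded above. It
may vanish on any set, and no geometric control condition is imposed. For
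$d\ge3$ we prove that the spatial density decays in $L^\infty$ at least as
fast as $t^{-d/2}$, uniformly over all such media. For $d=2$ the same holds
up to a logarithmic factor. For $d=1$ it is false, and the worst possible
rate is $t^{-1/3}$ up to logarithmic factors. As an application, large
solutions of a relaxation model with collision frequency $\rho^\alpha$ are
asymptotically free when $d\ge2$ and $\alpha>1/d$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the speed at which a cloud of particles spreads in a
scattering medium. The model to keep in mind is the relaxation equation
\begin{equation}\label{eq:relax}
 \partial_tf+v\cdot\nabla_xf=\sigma(t,x)(\rho-f),\qquad f(0)=f_0 .
\end{equation}
Here $t\ge0$, $x,v\in\R^d$, and $f$ is the density of particles with respect
to $\mathrm{d}x\dd\mu(v)$, where $\mathrm{d}\mu=M(v)\dd v$ is a probability
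measure. A bar denotes the average with respect to $\mu$, and $\rho:=\bar f$
is the spatial density. The function $\sigma\ge0$ is the \emph{scattering
rate}. More generally, we study the linear Boltzmann equation
\begin{equation}\label{eq:LB}
 \partial_tf+v\cdot\nabla_xf
 =\int k(t,x,v,w)\big(f(t,x,w)-f(t,x,v)\big)\dd\mu(w).
\end{equation}

Two cases of \eqref{eq:relax} are classical. If $\sigma=0$ then
$f=f_0(x-tv,v)$, and a change of variables gives the dispersion estimate
\cite{BD,CP}
\[
 \|\rho(t)\|_\infty\le\|M\|_\infty\,t^{-d}\|f_0\|_*,
 \qquad \|f_0\|_*:=\int\|f_0(x,\cdot)\|_{L^\infty(\mu)}\dd x .
\]
If $\sigma$ is a positive constant then the particles diffuse, and $\rho$
decays like $t^{-d/2}$. A general medium has both opaque and empty regions,
and these may move. Particles can then be gathered into narrow beams, travel
for a long time without dissipation, and meet again in a small region. We ask
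whether such a medium can make the density decay more slowly than diffusion
does.

The usual way to prove diffusive decay is the energy method of Nash
\cite{Nash}. For \eqref{eq:relax} it starts from
\begin{equation}\label{eq:L2}
 \frac{\mathrm d}{\mathrm dt}\iint f^2\dd x\dd\mu
 =-2\iint\sigma(f-\rho)^2\dd x\dd\mu .
\end{equation}
When $\sigma$ is bounded below, a modified energy can be compared with its
dissipation by means of the Nash inequality and the conservation of mass
\cite{BDMMS}. No such comparison can hold for general $\sigma$, since the
energy need not decay at all. Nevertheless, if $\sigma\le1$ then
$|\partial_tf+v\cdot\nabla_xf|^2\le\sigma(f-\rho)^2$. So the \emph{upper}
bound on $\sigma$ lets the dissipation control the variation of $f$ along
straight lines. We show that this is enough to determine the decay of $\rho$.

\medskip\noindent\textbf{Main results.} We write $\jv:=1+|v|$.

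\begin{hypothesis}\label{hyp:M}
$M$ is a probability density with $M(v)\le K\jv^{-2d-2}$ for some $K>0$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:k}
The kernel $k$ is measurable. There are a measurable function $\sigma(t,x)$
and constants $\Lambda>0$, $0<\kappa\le1$ such that
$0\le k\le\sigma\le\Lambda$ and, at every $(t,x)$,
\begin{gather}
 \int k(v,w)\dd\mu(w)=\int k(w,v)\dd\mu(w)=:\nu(v),\label{eq:balance}\\
 \frac12\iint k(v,w)\big(\phi(v)-\phi(w)\big)^2\dd\mu\dd\mu
 \ge\kappa\sigma\int(\phi-\bar\phi)^2\dd\mu
 \quad\text{for }\phi\in L^2(\mu).\label{eq:gap}
\end{gather}
\end{hypothesis}

Maxwellians and bounded, compactly supported densities satisfy Hypothesis
\ref{hyp:M}. Condition \eqref{eq:balance} expresses the conservation of mass,
and \eqref{eq:gap} holds whenever $k\ge\kappa\sigma$. In particular,
\eqref{eq:relax} is included for every bounded measurable $\sigma\ge0$.

\begin{theorem}[Decay of the density]\label{thm:main}
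Assume Hypotheses \ref{hyp:M} and \ref{hyp:k}. There is $C=C(d,K,\kappa)$
such that every solution of \eqref{eq:LB} with $\|f_0\|_*<\infty$ satisfies
\[
 \|\rho(t)\|_\infty\le C\,t^{-d}\,\Gamma(\Lambda t)\,\|f_0\|_*
 \qquad\text{for all }t>0,
\]
where
\[
 \Gamma(s):=
 \begin{cases}
 (1+s)^{d/2}&\text{if }d\ge3,\\
 (1+s)\log^4(e+s)&\text{if }d=2,\\
 (1+s)^{2/3}\log^2(e+s)&\text{if }d=1.
 \end{cases}
\]
\end{theorem}

For $d\ge3$ this says that, up to a constant, no medium has slower decay than
the homogeneous one. To discuss optimality, call a solution \emph{normalised}
if $\Lambda=1$ and $f_0=a(x)$ is a bounded probability density on $\R^d$. For
given $M$ and $\kappa$, let $N(t)$ be the supremum of $\|\rho(t)\|_\infty$
over all normalised solutions and all admissible kernels.

\begin{theorem}[Optimality of the exponents]\label{thm:optimal}
In every dimension $N(t)\ge c\,t^{-d/2}$ for $t\ge1$. If $d=1$ and $\mu$ is
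uniform on $[-2,2]$, then $N(t)\ge c\,t^{-1/3}(\log t)^{-3}$ for all large
$t$. Here $c>0$, and both bounds are obtained with equation \eqref{eq:relax}.
\end{theorem}

Thus the exponent is $d/2$ for $d\ge2$ and $1/3$ for $d=1$. We do not know
whether the logarithms in Theorem \ref{thm:main} are needed. Hypotheses
\ref{hyp:M} and \ref{hyp:k} exclude velocities confined to a sphere and
unbounded kernels, and we make no claim about these cases.

The decay of $f$ itself does require that particles collide. What is needed
is a lower bound on the \emph{optical depth} $\int\sigma$ of long segments:

\begin{corollary}\label{cor:control}
In the setting of Theorem \ref{thm:main}, suppose that $f_0$ is bounded and
that $\int_{t/2}^t\sigma(s,y+sv)\dd s\ge\tau(t)$ for almost all $(y,v)$. Then
\[
 \|f(t)\|_\infty\le C\,t^{-d}\Gamma(\Lambda t)\|f_0\|_*
 +e^{-\kappa\tau(t)}\|f_0\|_\infty .
\]
In particular, if $d\ge3$ and $\tau(t)\ge\frac d{2\kappa}\log t$ for large
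$t$, then $\|f(t)\|_p^p=O(t^{-d(p-1)/2})$ for $1\le p<\infty$.
\end{corollary}

The geometric control condition corresponds to linear growth of $\tau$, which
is much more than we need.

Since $\sigma$ may be rough and depend on time, it may also depend on the
solution. The following result requires no smallness of the data:

\begin{theorem}\label{thm:nonlinear}
Let $d\ge2$, $\alpha>1/d$, and assume Hypothesis \ref{hyp:M}. Let $f\ge0$ be
a bounded solution of \eqref{eq:relax} with $\|f_0\|_*<\infty$ and
$0\le\sigma\le C_0\rho^\alpha$. Then there are $C>0$ and
$f_\infty\in L^1(\mathrm dx\dd\mu)$ such that
\[
 \|\rho(t)\|_\infty\le C(1+t)^{-d},\qquad
 \|f(t,x+tv,v)-f_\infty\|_1\le C(1+t)^{1-\alpha d}.
\]
\end{theorem}

The value $\alpha=1/d$ is the one at which the collision frequency
$t^{-\alpha d}$ of a freely dispersing cloud stops being integrable.

\medskip\noindent\textbf{Diffusive scaling.} Let $d\ge3$ and let $f^\eps$
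solve
\[
 \eps^2\partial_tf^\eps+\eps v\cdot\nabla_xf^\eps
 =\sigma^\eps(\rho^\eps-f^\eps),\qquad 0\le\sigma^\eps\le1 .
\]
Theorem \ref{thm:main}, used at time $t/\eps$ with $\Lambda=1/\eps$, gives
$\|\rho^\eps(t)\|_\infty\le Ct^{-d/2}\|f_0\|_*$ for $t\ge\eps^2$. This is
Nash's bound for parabolic equations with measurable coefficients, valid
uniformly in $\eps$.

\medskip\noindent\textbf{Comparison to earlier work.} In the whole space,
Bouin, Dolbeault, Mischler, Mouhot and Schmeiser \cite{BDMMS} proved
$\|f(t)\|_2^2=O(t^{-d/2})$ for kernels bounded above and below by positive
constants. They point out that their argument based on the Nash inequality
allows dependence on $x$. Ca\~nizo, Mischler and Tassi \cite{CMT} obtained
the asymptotic profile for models whose solutions can be written explicitly
by Wild sums or Fourier transforms. For a medium occupying a compact set
there is a scattering theory; see Simon \cite{Simon}.

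Rates that vanish on part of the domain have mostly been studied in confined
geometries. Bernard and Salvarani \cite{BS1,BS2} showed that exponential
relaxation on the torus is governed by a geometric control condition, and can
fail without it. This was extended by Han-Kwan and L\'eautaud \cite{HKL}, and
made quantitative by Evans and Moyano \cite{EM} and by Dietert, H\'erau,
Hutridurga and Mouhot \cite{DHHM}. The diffusion limit with nearly
transparent inclusions is treated in \cite{BBGS}. These works leave open the
case in which there is neither confinement nor a lower bound on the rate. We
know of no earlier decay estimate valid for every bounded $\sigma$, even
among those independent of time.

Our proof uses several known ideas. Pairing a forward and a backward
solution, and playing the dissipation against the mass, come from
\cite{Nash}. The entropy identity for non-symmetric kernels is that of
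\cite{MMP}. We bound its dissipation below by a symmetric form, as Ca\~nizo
and Molino \cite[Section 4.2]{CM} do for nonlocal diffusions. Transporting
the dissipation along trajectories is a basic step of \cite{DHHM}. Lemma
\ref{lem:cover} is a space-time version of the comparison between projections
and capacities, for which see Mattila \cite{Mattila}. What we add is the
following:
\begin{enumerate}
\item A decay estimate which needs no lower bound, control condition or
 regularity for $\sigma$, with the optimal exponent in every dimension.
\item A replacement for the Nash inequality. We cut each line into intervals
 on which length times optical depth is fixed, and count the lines that meet
 a level set of the density on both sides of such an interval.
\item A one-dimensional medium in which the decay is slower than diffusive.
\end{enumerate}

Section \ref{sec:xray} contains two inequalities for integrals along lines,
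and Section \ref{sec:energy} the energy inequalities. Theorem \ref{thm:main}
is proved in Section \ref{sec:decay} and Theorem \ref{thm:optimal} in Section
\ref{sec:optimal}. The remaining results are proved in Section
\ref{sec:applications}.

\section{Inequalities for integrals along lines}\label{sec:xray}

A \emph{line} is a pair $\gamma=(y,v)$. We put $\gamma(t):=y+tv$ and
$\mathrm d\gamma:=\mathrm dy\dd\mu(v)$. For a function $\phi(t,x,v)$ we write
$\phi(t,\gamma):=\phi(t,\gamma(t),v)$, so that
$\int\phi(t,\gamma)\dd\gamma=\iint\phi\dd x\dd\mu$. The X-ray transform and
its adjoint are
\[
 X\theta(\gamma):=\int\theta(t,\gamma(t))\dd t,\qquad
 X^*h(t,x):=\int h(x-tv,v)\dd\mu(v).
\]
If $W$ is a bounded time interval, $X$ is bounded from $L^2(W\times\R^d)$ to
$L^2(\mathrm d\gamma)$, and
\begin{equation}\label{eq:XX}
 X^*X\theta(t,x)=\iint|t-s|^{-d}M\Big(\frac{x-x'}{t-s}\Big)
 \theta(s,x')\dd x'\dd s .
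\end{equation}
Until the end of Section \ref{sec:decay}, constants $C$ depend only on $d$,
$K$ and $\kappa$.

\begin{lemma}\label{lem:disp}
For nonnegative $p,q\in L^1(\R^d)$ and $s\ne t$,
\[
 \int\jv^{2d+2}p(\gamma(s))\,q(\gamma(t))\dd\gamma
 \le K|t-s|^{-d}\|p\|_1\|q\|_1 .
\]
Hence $\int\jv^{2d+2}Xp\,Xq\dd\gamma\le K\ell^{-d}\|p\|_1\|q\|_1$ for
nonnegative $p,q\in L^1(\R^{1+d})$ whose supports are separated in time by at
least $\ell$.
\end{lemma}

\begin{proof}
Use Hypothesis \ref{hyp:M} and the change of variables
$(y,v)\mapsto(\gamma(s),\gamma(t))$, whose Jacobian is $|t-s|^d$. Then
integrate in $s$ and $t$.
\end{proof}

The next lemma bounds the indicator of the lines that spend a time $\tau$ in
a set $A$ by the X-ray transform of an integrable function. The important
point is that the norm of this function depends only logarithmically on
$\tau$.

\begin{lemma}\label{lem:cover}
Let $W$ be a bounded interval, $\tau>0$ and $A\subset W\times\R^d$. Suppose
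that $X^*h\ge1$ on $A$ for some $h\in L^2(\mathrm d\gamma)$. Then there is
$p\ge0$, supported in $W\times\R^d$, such that
\[
 \min\{1,\tau^{-1}X\one_A\}\le\jv^{d+1}Xp\quad\text{a.e.},\qquad
 \|p\|_1\le C\log(2+|W|/\tau)\,\|h\|_2^2 .
\]
\end{lemma}

\begin{proof}
The set $A$ has finite measure because $X^*h\in L^2(W\times\R^d)$. Therefore
the coercive convex functional
$\frac12\|X\theta\|_2^2+\frac\tau2\|\theta\|_2^2-\int\theta$ has a minimiser
$\theta$ among nonnegative functions in $L^2(A)$. It satisfies
\[
 X^*X\theta+\tau\theta\ge1\ \text{ a.e. on }A,\qquad
 \|X\theta\|_2^2+\tau\|\theta\|_2^2=\|\theta\|_1 .
\]
Since
$\|\theta\|_1\le\int\theta X^*h\le\|X\theta\|_2\|h\|_2
\le\|\theta\|_1^{1/2}\|h\|_2$, we have $\|\theta\|_1\le\|h\|_2^2$.

Given a line, let $m(t):=\one_A(t,\gamma)/\max\{\tau,X\one_A(\gamma)\}$. Then
$m\le1/\tau$ and, for almost every $\gamma$,
\begin{equation}\label{eq:m}
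 \min\{1,\tau^{-1}X\one_A(\gamma)\}=\int m\dd t
 \le X\theta(\gamma)+\int m(t)\,X^*X\theta(t,\gamma(t))\dd t .
\end{equation}
We insert \eqref{eq:XX} and split the integral into the ranges
$r/2<|t-s|\le r$, with $r=2^{-i}|W|$ and $i\ge0$. Note that
\[
 \frac{\gamma(t)-x'}{t-s}=v+\frac{\gamma(s)-x'}{t-s},\qquad
 M(v+u)\le K\jv^{d+1}\langle u\rangle^{-d-1}.
\]
So in each range the kernel is at most $2^dK\jv^{d+1}\phi_r(\gamma(s)-x')$,
where $\phi_r(x):=r^{-d}\langle x/r\rangle^{-d-1}$. For fixed $s$, the
integral of $m$ over the range is at most $\min\{1,r/\tau\}$. Hence
\eqref{eq:m} gives the first inequality with
\[
 p:=\theta+2^dK\sum_r\min\{1,r/\tau\}\,\phi_r*_x\theta .
\]
The second follows from $\sum_r\min\{1,r/\tau\}\le C\log(2+|W|/\tau)$.
\end{proof}

\section{Energy inequalities for truncated solutions}\label{sec:energy}

In the variables $(t,\gamma)$, equation \eqref{eq:LB} is a linear
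differential equation with a bounded operator on each
$L^p(\mathrm d\gamma)$, and solutions are understood in this sense. The
evolution preserves positivity, mass and constants. For almost every line,
$f(\cdot,\gamma)$ is absolutely continuous, and we denote its derivative by a
dot.

Taking $\phi=\one_E$ in \eqref{eq:gap} gives
$\int_E\nu\dd\mu\ge\kappa\sigma\mu(E)(1-\mu(E))$. As $\mu$ has no atoms,
$\nu\ge\kappa\sigma$ almost everywhere. For $f\ge0$ and $s\le t$, Duhamel's
formula then gives, along almost every line,
\begin{equation}\label{eq:duhamel}
 f(t)\le e^{-\kappa\int_s^t\sigma}f(s)+\int_s^tm(t')\rho(t')\dd t',
 \qquad m(t'):=\sigma(t')e^{-\kappa\int_{t'}^t\sigma}.
\end{equation}
Here $0\le m\le\sigma$ and $\int m\le1/\kappa$.

In the rest of this section $f$ is a normalised solution. For a level $b>0$
we define
\[
 F:=\min\{f,b\},\qquad \rho_b:=\min\{\rho,b\},\qquad
 D:=|F-\rho_b|+2\|F-\rho_b\|_{L^2(\mu)} .
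\]
Clearly
\begin{equation}\label{eq:D}
 |F-\bar F|\le D,\qquad |\rho_b-\bar F|\le D .
\end{equation}
For a time interval $W$ and $c>0$ we also put
\[
 \D(W):=\int_W\!\int\sigma D^2\dd\gamma\dd t,\qquad
 \Sigma_c(W):=\int_W\!\int\sigma\one_{\{f>c\}}\dd\gamma\dd t .
\]
By conservation of mass,
\begin{equation}\label{eq:Sigma}
 c\,\Sigma_c(W)\le|W| .
\end{equation}

\begin{lemma}[Truncated energy inequality]\label{lem:energy}
We have $\D([0,\infty))\le Cb$. Moreover $\dot F\ge-\sigma D$ almost
everywhere, and $|\dot F|\le\sigma D$ almost everywhere on $\{\rho\le b\}$.
\end{lemma}

\begin{proof}
Let $\beta(z):=\int_0^z\min\{z',b\}\dd z'$. By \eqref{eq:balance},
$\frac{\mathrm d}{\mathrm dt}\int\beta(f)\dd\gamma=-\int\mathcal E\dd x$,
where
\begin{align*}
 \mathcal E&=\iint k\,\big[\beta(f(w))-\beta(f(v))
   -\beta'(f(v))(f(w)-f(v))\big]\dd\mu\dd\mu\\
 &=\iint k\,\Big[\frac12\big(F(w)-F(v)\big)^2
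   +\big(b-F(v)\big)\big(f(w)-b\big)_+\Big]\dd\mu\dd\mu .
\end{align*}
Put $\vartheta:=\|F-\bar F\|_{L^2(\mu)}$ and $u:=\rho_b-\bar F\ge0$. Then
\[
 \|F-\rho_b\|_{L^2(\mu)}^2=\vartheta^2+u^2,\qquad
 u\le b-\bar F,\qquad u\le\int(f-b)_+\dd\mu .
\]
By \eqref{eq:gap}, the first term of $\mathcal E$ is at least
$\kappa\sigma\vartheta^2$. If $\kappa u\le2\vartheta$, it also controls
$\sigma u^2$. Otherwise
\[
 \int k(v,w)\big(b-F(v)\big)\dd\mu(v)
 \ge\nu(w)(b-\bar F)-\sigma\vartheta\ge\tfrac12\kappa\sigma u,
\]
and the second term is at least $\frac12\kappa\sigma u^2$. In both cases
$\sigma\int D^2\dd\mu\le C\mathcal E$. The first claim follows since
$\int\beta(f_0)\dd\gamma\le b$.

Almost everywhere on $\{f\ge b\}$ we have $\dot F=0$. On $\{f<b\}$,
\[
 \dot F=\int k\,\big(f(w)-F(v)\big)\dd\mu(w)
 \ge-\sigma\int|F(w)-F(v)|\dd\mu(w)\ge-\sigma D .
\]
If $\rho\le b$, then $\int|f-\rho|\dd\mu=2\int(\rho-F)_+\dd\mu$, and so
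$\dot F\le\sigma\big(|F-\rho|+\int|f-\rho|\dd\mu\big)\le\sigma D$.
\end{proof}

This provides the function $h$ required by Lemma \ref{lem:cover}:

\begin{lemma}\label{lem:h}
Let $W\subset[0,\infty)$ be a compact interval and $0<c\le b$. There is
$h\ge0$ such that $X^*h\ge1$ on $\{\bar F\ge c\}\cap(W\times\R^d)$ and
\[
 \|h\|_2^2\le 8bc^{-2}\Big(1+\sqrt{\D(W)\,\Sigma_{c/2}(W)}\Big).
\]
\end{lemma}

\begin{proof}
Let $U:=(F-c/2)_+$ and $h(\gamma):=\frac2c\sup_{t\in W}U(t,\gamma)$. For
$t\in W$ we have $X^*h\ge\frac2c(\bar F-c/2)$, which gives the first
property. If $t_1$ is the right endpoint of $W$, then $\dot F\ge-\sigma D$
implies
\[
 \sup_WU^2\le U(t_1)^2+2\int_WU\sigma D\dd t
 \le bf(t_1)+2b\int_W\sigma D\one_{\{f>c/2\}}\dd t .
\]
Now integrate in $\gamma$ and use the Cauchy--Schwarz inequality.
\end{proof}

In dimension one we also need the following improvement of
\eqref{eq:Sigma}.

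\begin{lemma}\label{lem:1d}
If $d=1$ and $T\ge e$, then $b\,\Sigma_b([0,T])\le C(1+1/b)^2\log^2T$ for all
$b>0$.
\end{lemma}

\begin{proof}
Write $\Sigma_b$ for $\Sigma_b([0,T])$, and let
$A:=\{\bar F\ge b/2\}\cap([0,T]\times\R)$. Outside $A$, the inequality $f>b$
forces $D\ge b/2$ by \eqref{eq:D}. Hence $\Sigma_b\le|A|+C/b$. The time
slices of $A$ have measure at most $2/b$, so by \eqref{eq:XX}
\[
 X^*X\one_A\le\int_{-T}^T\min\Big\{1,\frac{2K}{b|s|}\Big\}\dd s
 \le C(1+1/b)\log T\qquad\text{on }A .
\]
Take $h$ from Lemma \ref{lem:h} with $c=b/2$. Since
$|A|\le\|X\one_A\|_2\|h\|_2$, we get $|A|\le C(1+1/b)\|h\|_2^2\log T$.
Therefore
\[
 b\,\Sigma_b\le C(1+1/b)\Big(1+\sqrt{b\,\Sigma_{b/4}}\Big)\log T .
\]
The number $Y:=\sup_{b>0}b\,\Sigma_b/(1+1/b)^2$ is finite by
\eqref{eq:Sigma}, and we have shown that $Y\le C(1+\sqrt Y)\log T$.
\end{proof}

\section{Decay of the density}\label{sec:decay}

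Fix $T\ge e$ and a normalised solution $f$ with initial datum $a$. Let $g$
solve the adjoint equation on $[0,T]$, with a bounded probability density
$a'(x)$ as its value at time $T$. Then $g(T-t,-x,v)$ is a normalised solution
for the kernel $k(T-t,-x,w,v)$, which also satisfies Hypothesis \ref{hyp:k}.
This reflection preserves lines and their measure, so every estimate for $f$
has a counterpart for $g$. By duality,
\begin{equation}\label{eq:lambda}
 \lambda:=\int\rho(T)\,a'\dd x=\int f(t,\gamma)g(t,\gamma)\dd\gamma
 \qquad\text{for all }t\in[0,T].
\end{equation}
We will see that it is enough to estimate $\lambda>0$ under the assumption
\begin{equation}\label{eq:extremal}
 \|\bar f(s)\|_\infty,\ \|\bar g(T-s)\|_\infty\le2\lambda\,(T/s)^d
 \qquad\text{for }0<s\le T .
\end{equation}

\begin{proposition}\label{prop:main}
If \eqref{eq:extremal} holds, then $\lambda\le CT^{-d}\Gamma(T)$.
\end{proposition}

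Put $L:=\log T$, and
\[
 H:=T\quad\text{if }d\ge2,\qquad H:=L^2(1+1/\lambda)^2\quad\text{if }d=1 .
\]
By \eqref{eq:Sigma} and Lemma \ref{lem:1d}, for each $\eps>0$,
\begin{equation}\label{eq:H}
 c\,\Sigma_c(W)\le C_\eps\min\{|W|,H\}
 \qquad\text{if }c\ge\eps\lambda\text{ and }W\subset[0,T].
\end{equation}
We first estimate the overlap of $f$ and $g$ at different times. This
accounts for the particles which make a very long flight.

\begin{lemma}\label{lem:overlap}
Assume \eqref{eq:extremal}. For $0<\eps<1$ and $0<s_1<s_2<T$,
\[
 \int f(s_1,\gamma)g(s_2,\gamma)\dd\gamma
 \le\frac{2\eps\lambda}\kappa+C_\eps(s_2-s_1)^{-d}L^4H .
\]
\end{lemma}

\begin{proof}
We work on $W=[0,s_1]$ with the levels $b_j:=2^j\eps\lambda$. By
\eqref{eq:extremal}, for $t\ge1$,
\[
 \rho\le\eps\lambda+\sum_{0\le j\le C_\eps L}b_j\one_{\{\rho>b_j\}} .
\]
For the truncation at level $b_j$, let $A_j:=\{\bar F\ge b_j/2\}$ and
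$E_j:=\{\rho>b_j\}\setminus A_j$. On $E_j$ we have $D\ge b_j/2$ by
\eqref{eq:D}, so $\|\sigma\one_{E_j}\|_1\le C/b_j$. Lemmas \ref{lem:h} and
\ref{lem:cover} with $\tau=1$, together with \eqref{eq:H}, give $p_j$ such
that
\[
 \min\{1,X\one_{A_j}\}\le\jv^{d+1}Xp_j,\qquad
 \|p_j\|_1\le C_\eps b_j^{-1}L\sqrt H .
\]
We insert these bounds in \eqref{eq:duhamel}, using
$\int m\one_{A_j}\le\kappa^{-1}\min\{1,X\one_{A_j}\}$. This yields
\begin{gather*}
 \big(f(s_1,\gamma)-\eps\lambda/\kappa\big)_+
 \le a(\gamma(0))+\jv^{d+1}Xp(\gamma),\\
 p:=\sigma\rho\,\one_{\{t\le\min\{1,s_1\}\}}
 +\sum_jb_j\big(\sigma\one_{E_j}+\kappa^{-1}p_j\big).
\end{gather*}
Here $\|p\|_1\le C_\eps L^2\sqrt H$. The same bound holds for $g(s_2)$, with
$a'(\gamma(T))$ and a function supported in $[s_2,T]\times\R^d$. Finally,
\[
 fg\le z(f+g)+(f-z)_+(g-z)_+\qquad\text{for }z\ge0 .
\]
We take $z=\eps\lambda/\kappa$ and apply Lemma \ref{lem:disp}.
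\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $W_0:=[T/4,3T/4]$ and $b:=2\cdot4^d\lambda/\kappa$. From now on $F$, $D$
and $\D$ refer to this level, and $G:=\min\{g,b\}$. By \eqref{eq:extremal},
both $\bar f$ and $\bar g$ are at most $\kappa b$ on $W_0$. Define
\[
 c_0:=\frac{\lambda^2}{12b^2},\qquad Q:=\frac{48}{c_0},\qquad
 \eta:=\frac1{96\sqrt Q},\qquad R:=\sqrt{\delta T},
\]
where $\delta\in(0,1/24)$ will be fixed in Step 2. The numbers $c_0$, $Q$,
$\eta$ and $\delta$ depend only on $d$, $K$ and $\kappa$. Let $\mathcal J$ be
the supremum of the integral in Lemma \ref{lem:overlap} over
$s_2-s_1\ge R^2/Q^2$. We will prove that
\begin{equation}\label{eq:goal}
 \lambda\le C\Big(\mathcal J+\frac ST\Big),\qquad
 S:=\sum_{\substack{\ell=2^jR\le T\\ j\ge0}}
 (1+j)^2\ell^{1-d}\Big(\frac T\ell+\min\{\ell,H\}\Big).
\end{equation}
For this we may assume that $\mathcal J\le\lambda/8$.

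\medskip\noindent\textbf{Step 1: a large set in phase space.} Let
$t\in[T/3,2T/3]$. By \eqref{eq:duhamel}, along lines we have
$(f(t)-b)_+\le f(T/4)$ and $(g(t)-b)_+\le g(3T/4)$. So \eqref{eq:lambda}
gives
\[
 \int F(t)G(t)\dd\gamma\ge\lambda-2\mathcal J\ge3\lambda/4 .
\]
The sets $\{F<\lambda/4\}$ and $\{G<\lambda/4\}$ each contribute at most
$\lambda/4$ to this integral, and $FG\le b^2$. Hence
\begin{equation}\label{eq:Z}
 |Z|\ge\frac{c_0T}\lambda,\qquad
 Z:=\{(t,\gamma):T/3\le t\le2T/3,\ F\ge\lambda/4,\ G\ge\lambda/4\},
\end{equation}
where the measure is $\mathrm dt\dd\gamma$. By conservation of mass, the
larger set $\Omega:=\{(t,\gamma):t\in W_0,\ F\ge\lambda/8\}$ has measure at
most $4T/\lambda$. We now bound $|Z|$ from above, arguing line by line.

\medskip\noindent\textbf{Step 2: regular points.} Call $(t,\gamma)\in Z$
\emph{regular} if
\[
 \int_J\sigma D^2\dd s\le\frac{\eta^2\lambda^2}{R^2}|J|
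 \qquad\text{for all intervals $J$ with }t\in J\subset W_0,
\]
the integral being taken along $\gamma$. By the weak $(1,1)$ maximal
inequality on each line and Lemma \ref{lem:energy}, the other points of $Z$
have measure at most $C\delta\eta^{-2}T/\lambda$. We fix $\delta$ so that
this is at most $c_0T/(4\lambda)$.

If $(t,\gamma)$ is regular and $t\in J\subset W_0$, then the Cauchy--Schwarz
inequality and $|\dot F|\le\sigma D$ give
\begin{equation}\label{eq:regular}
 |J|\int_J\sigma\le9QR^2\quad\Longrightarrow\quad
 \int_J\sigma D\le\frac\lambda{32}\ \text{ and }\
 F\ge\frac\lambda8\text{ on }J .
\end{equation}

\medskip\noindent\textbf{Step 3: cutting the lines.} Along each line, divide
$W_0$ from left to right into intervals $I$ with $|I|\int_I\sigma=R^2$,
allowing a smaller product for the last one. Since $\sigma\le1$, all but the
last have length at least $R$. Consider the intervals $I$ which contain a
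regular point. There are three cases.

\smallskip\noindent\textbf{Case 1:} $|I|\ge R^2/Q$. By \eqref{eq:regular},
$I$ lies in $\Omega$. The initial pieces of length $R^2/Q^2$ of these
intervals therefore have total measure at most $|\Omega|/Q$. Any other point
of $Z$ in such an interval satisfies
\[
 f(t-R^2/Q^2,\gamma)\,g(t,\gamma)\ge\lambda^2/32 .
\]
These points have measure at most $32T\mathcal J/\lambda^2$.

\smallskip\noindent\textbf{Case 2:} $|I|<R^2/Q$, and $I$ has a neighbour
longer than $Q|I|$. Let $I'$ be the piece of that neighbour which is adjacent
to $I$ and has length $Q|I|$. The interval $J=I\cup I'$ has $|J|\le2Q|I|$ and
$\int_J\sigma\le2R^2/|I|$, so $I'$ lies in $\Omega$ by \eqref{eq:regular}. A
point belongs to at most two such pieces $I'$. Hence the intervals in this
case have total measure at most $2|\Omega|/Q$.

\smallskip\noindent\textbf{Case 3:} $|I|<R^2/Q$, and no neighbour is longer
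than $Q|I|$. Since $I$ meets $[T/3,2T/3]$ and $2R^2<T/12$, it has two
neighbours, and neither is the last interval. Each thus has optical depth at
least $\tau:=R^2/(Q|I|)>1$. Let $J_-$ and $J_+$ be their pieces adjacent to
$I$ with optical depth exactly $\tau$.

The interval $J=J_-\cup I\cup J_+$ has $|J|\le3Q|I|$ and
$\int_J\sigma\le3R^2/|I|$. By \eqref{eq:regular}, the part of $J$ where
$D>\lambda/16$ has optical depth at most $1/2$. On the rest of $J$ we have
$\bar F\ge F-D\ge\lambda/16$. As $\sigma\le1$, the line spends a time at
least $\tau/2$ in the set
\[
 A:=\{(t,x):\bar F\ge\lambda/16\}
\]
during each of $J_-$ and $J_+$.

\medskip\noindent\textbf{Step 4: counting the intervals of Case 3.} Choose
$\ell=2^jR$ with $\ell\le|I|<2\ell$. Then $I$ contains a cell $[s,s+\ell/2]$
with $s\in\frac\ell2\mathbb Z$, and $J_\pm\subset W_\pm$, where
\[
 W_-:=[s-4Q\ell,s]\cap W_0,\qquad
 W_+:=[s+\ell/2,s+\ell/2+4Q\ell]\cap W_0 .
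\]
So $\gamma$ belongs to the set $\mathcal L_{\ell,s}$ of lines that spend a
time at least $\tau_\ell:=R^2/(4Q\ell)$ in $A$ during each of $W_-$ and
$W_+$. On a given line at most one interval contains a given cell. Thus the
total measure of the intervals of Case 3 is at most
$\sum_{\ell,s}2\ell\,|\mathcal L_{\ell,s}|$.

We apply Lemmas \ref{lem:h} and \ref{lem:cover} in both windows, with
$c=\lambda/16$ and $\tau_\ell$. Since $|W_\pm|/\tau_\ell\le16Q^24^j$, and by
\eqref{eq:H}, the resulting functions satisfy
\[
 \|p_\pm\|_1\le\frac{C(1+j)}\lambda
 \Big(1+\sqrt{\lambda^{-1}\D(W_\pm)\min\{\ell,H\}}\Big).
\]
The windows are $\ell/2$ apart, so Lemma \ref{lem:disp} gives
\[
 |\mathcal L_{\ell,s}|\le\frac{C(1+j)^2}{\ell^d\lambda^2}
 \Big(1+\frac{\D(W_-)+\D(W_+)}\lambda\min\{\ell,H\}\Big).
\]
For each $\ell$ there are at most $T/\ell$ cells in $W_0$. Their windows have
bounded overlap, so $\sum_s\D(W_\pm)\le C\lambda$ by Lemma \ref{lem:energy}.
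Hence the intervals of Case 3 have total measure at most $CS/\lambda^2$.

\medskip\noindent\textbf{Step 5: conclusion.} By the choice of $Q$ we have
$3|\Omega|/Q\le c_0T/(4\lambda)$. Comparing Steps 2--4 with \eqref{eq:Z},
\[
 \frac{c_0T}{2\lambda}\le\frac{32T\mathcal J+CS}{\lambda^2},
\]
which is \eqref{eq:goal}. We now use Lemma \ref{lem:overlap}, with $\eps$
small enough for its first term to be absorbed in the left hand side of
\eqref{eq:goal}. This gives
\[
 \lambda\le C\big(T^{-d}L^4H+S/T\big).
\]
If $d\ge2$, then $T/\ell\le\ell/\delta$ gives
$S\le C\sum(1+j)^2\ell^{2-d}$. For $d\ge3$ this is at most $CT^{1-d/2}$, and
$T^{1-d}L^4\le CT^{-d/2}$, so $\lambda\le CT^{-d/2}$. For $d=2$ it is at most
$CL^3$, so $\lambda\le CL^4/T$. If $d=1$, then $S\le C(\sqrt T+L^3H)$, and so
\[
 \lambda\le CT^{-1/2}+CL^6(1+1/\lambda)^2/T .
\]
This implies $\lambda\le CL^2T^{-1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
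Replacing $f$ by $f(t/\Lambda,x/\Lambda,v)$ we may take $\Lambda=1$. By
linearity, positivity and monotone convergence it is enough to consider
normalised solutions. So we must bound $N(t)$ by a multiple of
$\omega(t):=t^{-d}\Gamma(t)$.

We begin with a rough estimate. Average \eqref{eq:duhamel} in $v$, and use
the free dispersion estimate for the sources at times before $t/2$. This
gives
\[
 \|\rho(t)\|_\infty\le Kt^{-d}+K(t/2)^{1-d}
 +\int_{t/2}^t\|\rho(s)\|_\infty\dd s .
\]
Gronwall's lemma, applied to the locally bounded function
$t^d\|\rho(t)\|_\infty$, yields
\begin{equation}\label{eq:rough}
 N(t)\le Ct^{-d}e^{Ct}.
\end{equation}

Fix $T_*>0$. By \eqref{eq:rough}, $B:=\sup_{0<t\le T_*}N(t)/\omega(t)$ is
finite. Choose $T\le T_*$, a kernel, and densities $a,a'$ for which
$\lambda\ge B\omega(T)/2$ in \eqref{eq:lambda}. If $T\le e$, then $B\le C$ by
\eqref{eq:rough}. Otherwise, since $\Gamma$ is nondecreasing,
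\[
 N(s)\le B\omega(s)\le2\lambda\,\frac{\omega(s)}{\omega(T)}
 \le2\lambda\,(T/s)^d\qquad\text{for }0<s\le T .
\]
So \eqref{eq:extremal} holds, and Proposition \ref{prop:main} again gives
$B\le C$. This bound does not depend on $T_*$.
\end{proof}

\section{Media with slow decay}\label{sec:optimal}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
For $\sigma\equiv1$, a normalised solution describes a particle whose
velocity is resampled from $\mu$ at rate one. Velocity correlations decay
like $e^{-|t-s|}$, so for compactly supported $a$ the position has variance
$O(1+t)$. By Chebyshev's inequality, half of the mass lies in a ball of
radius $C\sqrt t$ when $t\ge1$. This proves the first claim.

Now let $d=1$ and let $\mu$ be uniform on $[-2,2]$. For large $r$, let $q$ be
the even $1$-periodic function which equals $1/r$ within distance $1/4$ of
the integers, and $1$ elsewhere. Its mean $q_0$ lies in $[1/2,1]$. The medium
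$q(x-t)$ is diffusive, but it is almost transparent to velocities very close
to $1$. Constants below do not depend on $r$.

\medskip\noindent\textbf{Step 1: displacement in the periodic medium.} By the
Duhamel series for \eqref{eq:relax}, $\rho(t,x)$ is the expected value of $a$
at the position at time $0$ of a backward random flight from $(t,x)$. The
successive velocities $V_n$ have law $\mu$, the optical depths $E_n$ of the
flights are standard exponentials, and all of these are independent.

Consider this process in the medium $q(x-t)$, for all $t\in\R$. Put
$\xi:=x-t$ and $\psi:=q_0^{-1}\int_0^\xi q$. Then $\xi=\psi+\chi(\psi)$,
where $\chi$ is $1$-periodic and
\[
 |\chi|\le1,\qquad|\chi'|\le r,\qquad\int_0^1|\chi'|\le2 .
\]
The values of $\psi$ at the start of each flight form the random walk
$\psi_{n+1}=\psi_n-(V_n-1)E_n/q_0$. The $n$-th flight moves the particle by
$-Y_n$, where
\[
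 Y_n=V_n\Big(\frac{E_n}{q_0}+\zeta_n\Big),\qquad
 \zeta_n:=\frac{\chi(\psi_n)-\chi(\psi_{n+1})}{V_n-1}.
\]
We have $|\zeta_n|\le2\min\{rE_n,|V_n-1|^{-1}\}$. Therefore
\[
 \E\big[|Y_n|\,\big|\,\psi_n\big]\le C\log r,\qquad
 \E\big[Y_n^2\,\big|\,\psi_n\big]\le Cr .
\]
If $\psi_n$ is uniform modulo $1$, then given $V_n$ and $E_n$ the variable
$\zeta_n$ has mean zero and absolute mean at most $4E_n$. In that case
$\E Y_n=0$ and $\E Y_n^2\le C\log r$.

The density of $(V_n-1)E_n$ is positive, decays exponentially, and has only a
logarithmic singularity at $0$. So the steps of $\psi_n$ modulo $1$ have a
density which is bounded below, and bounded in $L^2$. This has two
consequences. First, from any starting point $\psi_n$ has a bounded density
modulo $1$ for $n\ge2$, so $\E Y_n^2\le C\log r$ for these $n$. Second, by
Doeblin's theorem, $u(\psi):=\sum_{n\ge0}\E[Y_n\mid\psi_0=\psi]$ satisfies
$|u|\le C\log r$. Since $\sum_{i<n}Y_i+u(\psi_n)$ is a martingale, Doob's
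inequality gives
\[
 \E\max_{n\le n_0}\Big|\sum_{i<n}Y_i\Big|^2\le C(r+n_0\log^2r).
\]
Let $T_0:=c_1r^2/\log^2r$ and $n_0:=\lceil2T_0\rceil$, and note that the
$n$-th flight lasts at least $E_n$. For a small constant $c_1$ and large $r$,
it follows that with probability at least $1/2$ the particle stays within
$r/2$ of its starting point for a time $T_0$.

\medskip\noindent\textbf{Step 2: an emitter and a receiver.} Put
$T:=16rT_0$. Let $P:=[0,T_0]\times[-r,r]$, and let $P'$ be its image under
$(t,x)\mapsto(T-t,T-x)$. Take
\[
 \sigma:=q(x-t)\one_{P\cup P'},\qquad a:=\frac1{2r}\one_{[-r,r]},\qquad
 a'(x):=a(T-x).
\]
By Step 1, $\rho\ge1/(4r)$ on $[0,T_0]\times[-r/2,r/2]$. By symmetry, the
adjoint solution is $g(t,x,v)=f(T-t,T-x,v)$.

Consider the lines through the points $(t_1,0)$ and $(T-t_2,T)$, where
$t_1,t_2\in[r,T_0-r]$ are within $1/8$ of an integer. They satisfy
$0\le1-1/v\le1/(8r)$. Since
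$\mathrm dy\dd v=v^3T^{-1}\mathrm dt_1\dd t_2$, they have measure at least
$cT_0^2/T$.

While such a line crosses $P$, the quantity $x-t=-t_1+x(1-1/v)$ stays within
$1/4$ of an integer, so $\sigma=1/r$. Its optical depth up to time $T/2$ is
thus at most $2$, and it spends a time at least $r/2$ in $\{|x|\le r/2\}$.
Duhamel's formula gives $f(T/2,\gamma)\ge c/r$, and by symmetry
$g(T/2,\gamma)\ge c/r$. By \eqref{eq:lambda},
\[
 N(T)\ge\frac{cT_0^2}{Tr^2}\ge\frac{c}{r\log^2r}.
\]
As $T=16c_1r^3/\log^2r$ takes all large values, the second claim follows.
\end{proof}

\section{Some applications}\label{sec:applications}

\subsection{Decay under a weak control condition}

\begin{proof}[Proof of Corollary \ref{cor:control}]
By comparison with the solution starting from $|f_0|$, we may assume $f\ge0$.
Use \eqref{eq:duhamel} with $s=t/2$, the bound
$\|f(t/2)\|_\infty\le\|f_0\|_\infty$, and Theorem \ref{thm:main} on
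$[t/2,t]$. The last claim follows from
$\|f\|_p^p\le\|f\|_1\|f\|_\infty^{p-1}$.
\end{proof}

\subsection{Collision frequencies depending on the density}

\begin{proof}[Proof of Theorem \ref{thm:nonlinear}]
Constants may now depend on $f$. Let $\Lambda(t):=\|\sigma(t)\|_\infty$ and
$T\ge1$. By \eqref{eq:duhamel}, $f(T/2)$ is bounded by the free evolution of
$f_0$ plus the integral over $s\le T/2$ of the free evolutions of
$\sigma\rho(s)$. Moreover $\|\sigma\rho(s)\|_*\le\Lambda(s)\|f_0\|_*$. We
apply Theorem \ref{thm:main} to each of these data, from its own starting
time, in the medium $\sigma\one_{\{T/2\le t\le T\}}$. This gives
\begin{equation}\label{eq:restart}
 \|\rho(T)\|_\infty\le CT^{-d}\,
 \Gamma\Big(T\sup_{[T/2,T]}\Lambda\Big)
 \Big(1+\int_0^T\Lambda(s)\dd s\Big).
\end{equation}

Since $\sigma$ is bounded, Theorem \ref{thm:main} and
$\sigma\le C_0\rho^\alpha$ show that $\Lambda(t)\le C(1+t)^{-\beta}$ for some
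$\beta>0$. Whenever this holds with $0<\beta<1$, \eqref{eq:restart} and
$1+d/2\le d$ give
\[
 \|\rho(T)\|_\infty\le CT^{-d+(1-\beta)(1+d/2)}\log^4(e+T)
 \le CT^{-d\beta}\log^4(e+T).
\]
So $\beta$ can be replaced by any number smaller than $\alpha d\beta$. As
$\alpha d>1$, after finitely many steps we reach some $\beta>1$. Then
\eqref{eq:restart} gives $\|\rho(T)\|_\infty\le CT^{-d}$. Finally,
\[
 \int|\dot f(t,\gamma)|\dd\gamma\le2\Lambda(t)\|f_0\|_1
 \le C(1+t)^{-\alpha d}.
\]
Integrating in time gives the limit $f_\infty$ and the stated rate.
\end{proof}

\end{document}
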